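\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=4cm, bottom=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Cb}{C_{\mathrm{b}}}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\newcommand{\Crub}{C_{\mathrm{rub}}}
\newcommand{\Cbt}{C_{\mathrm{b},\theta}}
\newcommand{\amin}{a_{\mathrm{min}}}
\newcommand{\amax}{a_{\mathrm{max}}}
\newcommand{\enum}[1]{\textnormal{(\textbf{#1})}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{remark}[definition]{Remark}
\allowdisplaybreaks

\begin{document}

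\title[A short proof of resolvent estimates for Ornstein-Uhlenbeck systems]{A short proof of the exponentially weighted resolvent estimates for complex Ornstein-Uhlenbeck systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This paper is concerned with the resolvent of
  \begin{align*}
    \left[\L_{\infty}v\right](x) = A\triangle v(x) + \left\langle Sx,\nabla v(x)\right\rangle - Bv(x),\quad x\in\R^d,\ d\geqslant 2,
  \end{align*}
  where $S\in\R^{d,d}$ is skew-symmetric, $A,B\in\C^{N,N}$ have a common basis of eigenvectors and $\Re\sigma(A)>0$.
  Otten estimated the resolvent and its gradient in exponentially weighted $L^p$- and $\Cb$-spaces. We give one short
  proof for all of these spaces. The resolvent is an average of Euclidean motions, and a single rescaling reduces its
  estimate to the inequality $2\sqrt{\tau}|y|\leqslant\tau+|y|^2$. The constants are no larger than Otten's, the
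  admissible decay rate in $L^p$ is larger by the factor $p$, and two of his conditions on the weights are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The operators
\begin{align*}
  \left[\L_{\infty}v\right](x) := A\triangle v(x) + \left\langle Sx,\nabla v(x)\right\rangle - Bv(x),\quad x\in\R^d,\ d\geqslant 2,
\end{align*}
with a rotational drift term $\left\langle Sx,\nabla v\right\rangle=\sum_{i}(Sx)_iD_iv$, $S=-S^T$, govern the far field of
rotating waves in reaction diffusion systems, see \cite{BeynLorenz2008}, \cite{Otten2014}. The main result of Otten's paper
\cite{Otten2015} says that the solution of $(\lambda I-\L_{\infty})v=g$ and its first derivatives inherit the exponential
decay of $g$, with explicit bounds. It is stated there as Theorem 5.7 for $L^p$-spaces and as Theorem 6.6 for spaces of
bounded continuous functions.

Our aim is a simpler proof of both theorems, including the construction of the operator, the unique solvability of the
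resolvent equation and the explicit constants. No result of \cite{Otten2015} is assumed.

\textbf{The known proof.} In \cite{Otten2015}, which builds on the thesis \cite{Otten2014}, H\"older's inequality in space
moves the $p$-th power of the weight onto the heat kernel. The resulting integrals are evaluated for each $t$ by Kummer
functions. Their asymptotics give a growth bound for the semigroup, and their Laplace transforms are estimated by a second
H\"older inequality and further identities for special functions. Strong continuity is obtained by splitting $T(t)v-v$ into
three parts, under an extra condition on the weight. The argument is then repeated for continuous functions. Later papers
such as \cite{BeynOtten2016} quote these results, and we know of no other proof.

\textbf{The present proof.} The semigroup and the resolvent are averages of the motions $v\mapsto v(e^{tS}(\cdot-z))$.
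For a radial weight of growth rate $\eta$, such a motion has norm at most $C_{\theta}e^{\eta|z|}$, whatever the value of $p$.
Everything therefore depends on one scalar integral over space and time. We rescale both variables together instead of
evaluating the inner integral. The exponent becomes $-\tau-|y|^2+2r\sqrt{\tau}|y|$, which is at most
$-(1-r)(\tau+|y|^2)$. This one bound gives existence, uniqueness, regularity and decay. Strong continuity is an application
of dominated convergence. Special functions play no part in the proof and appear only at the end, where we compare our
constants with the formulas printed in \cite{Otten2015}.

\textbf{The spaces $L^p_{\theta}$ and $\Cbt$.} The argument gives somewhat more than the original theorems. In
$L^p_{\theta}$ the admissible decay rate no longer contains the factor $\frac1p$, and for $A=1$ it is optimal. The
uniform continuity condition (W4) of \cite{Otten2015} and the comparison $\theta_1\leqslant C\theta_2$ of the two weights
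can be omitted. In $\Cbt$ we obtain strong continuity on the subspace for which it is expected in
\cite[Remark 6.4]{Otten2015}.

\textbf{Sources.} The heat kernel matrix, its pointwise Gaussian bound and the use of the Laplace formula for the
resolvent are taken from \cite{Otten2015}. For the supremum norm, so is the step of taking the norm under the integral.
For $L^p$-norms this step is the classical proof of Young's inequality with moderate weights, see \cite{Feichtinger1979},
\cite{Groechenig2007}. Separating drift and diffusion is standard for the scalar Ornstein-Uhlenbeck semigroup,
\cite{DaPratoLunardi1995}, \cite{Metafune2001}, and for flows around rotating bodies, \cite{FarwigHishidaMueller2004}.
The space $\Crub$ is due to Da Prato and Lunardi \cite{DaPratoLunardi1995}. We treat it as the space of continuous
vectors of a group action, a standard device of representation theory.

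\section{Assumptions and outline of results}

The following hypotheses are in force throughout the paper.

\begin{assumption}
  The matrices $A,B\in\C^{N,N}$ and $S\in\R^{d,d}$ satisfy
  \begin{align}
    &A=Y\mathrm{diag}(\alpha_1,\ldots,\alpha_N)Y^{-1},\quad B=Y\mathrm{diag}(\delta_1,\ldots,\delta_N)Y^{-1}
      \quad\text{for some invertible $Y$}, \tag{A1}\label{A1}\\
    &\Re\alpha_n>0\quad\text{for }n=1,\ldots,N, \tag{A2}\label{A2}\\
    &S^T=-S. \tag{A3}\label{A3}
  \end{align}
\end{assumption}

By \eqref{A3} the matrices $e^{tS}$ are orthogonal. We write $|\cdot|$ for the Euclidean and the spectral norm, and set
\begin{gather*}
  \amin:=\min_n|\alpha_n|,\quad \amax:=\max_n|\alpha_n|,\quad a_0:=\min_n\Re\alpha_n,\quad b_0:=\min_n\Re\delta_n,\quad
  \kappa:=|Y||Y^{-1}|,\\
  \mu:=\frac{\amax^2}{a_0},\qquad a_1:=\frac{\mu}{\amin},\qquad
  M_j:=\kappa\,a_1^{\frac{d+j}{2}}\amin^{-\frac j2}\quad(j=0,1).
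\end{gather*}
The weights are those of \cite{ZelikMielke2009} and \cite{Otten2015}.

\begin{definition}
  We call $\theta\in C(\R^d,\R)$ a \textbf{radial weight of growth rate $\eta\geqslant0$} if, for some $C_{\theta}>0$ and
  all $x,z\in\R^d$,
  \begin{align}
    &\theta(x)>0, \tag{W1}\label{W1}\\
    &\theta(x+z)\leqslant C_{\theta}\theta(x)e^{\eta|z|}, \tag{W2}\label{W2}\\
    &\theta(x)\text{ depends only on }|x|. \tag{W3}\label{W3}
  \end{align}
\end{definition}

All function spaces consist of maps $\R^d\to\C^N$. Put $\|v\|_{p,\theta}:=\|\theta v\|_{L^p}$ and
\begin{align*}
  E_{p,\theta}:=\begin{cases}
    L^p_{\theta}:=\{v\text{ measurable}\mid\|v\|_{p,\theta}<\infty\},&1\leqslant p<\infty,\\
    \Cbt:=\{v\text{ continuous}\mid\|v\|_{\infty,\theta}<\infty\},&p=\infty.
  \end{cases}
\end{align*}
The space $\Cub$ consists of the bounded uniformly continuous functions, and
\begin{align*}
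  \Crub:=\big\{v\in\Cub\mid \lim_{t\to0}\|v(e^{tS}\cdot)-v\|_{L^{\infty}}=0\big\}.
\end{align*}
We write $W^{1,p}_{\theta}$, $\Cbt^1$ and $\Cub^1$ for the functions which lie, together with their first derivatives, in
$L^p_{\theta}$, $\Cbt$ and $\Cub$, respectively.

In Section \ref{sec:kernel} we introduce the heat kernel matrix $H$ and prove the one integral estimate that we need.

In Section \ref{sec:semigroup} we show that $H$ defines a strongly continuous semigroup on a closed subspace
$X_{p,\theta}$ of $E_{p,\theta}$. This subspace is all of $L^p_{\theta}$ for $p<\infty$, and it is $\Crub$ for $p=\infty$,
$\theta\equiv1$. As in \cite{Otten2015}, the generator $A_{p,\theta}$ of the semigroup is the realization of $\L_{\infty}$
under study.

Section \ref{sec:resolvent} contains the main result, Theorem \ref{thm:main}. Let $c=\Re\lambda+b_0>0$ and
$r=\eta\sqrt{\mu/c}<1$. Then, for all $1\leqslant p\leqslant\infty$, the solution of the resolvent equation satisfies
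\begin{align*}
  \|v_{\star}\|_{p,\theta}\leqslant\frac{C_{\theta}M_0}{(1-r)^{1+\frac d2}\,c}\|g\|_{p,\theta},\qquad
  \|D_iv_{\star}\|_{p,\theta}\leqslant\frac{C_{\theta}M_1}{(1-r)^{1+\frac d2}\sqrt{c}}\|g\|_{p,\theta}.
\end{align*}
The theorem states these bounds with slightly better constants.

In Section \ref{sec:constants} we deduce Theorems 5.7 and 6.6 of \cite{Otten2015} with their original constants.

\section{The heat kernel matrix and its exponential moments}\label{sec:kernel}

For $t>0$ define
\begin{align*}
  K_t(z):=(4\pi tA)^{-\frac d2}\exp\left(-tB-(4tA)^{-1}|z|^2\right),\qquad H(x,\xi,t):=K_t(e^{tS}x-\xi),
\end{align*}
where the power is taken with the principal branch. By \eqref{A1} and \eqref{A2}, $Y^{-1}K_tY$ is a diagonal matrix of
integrable Gaussians. Hence $K_t$ has the Fourier transform $\exp(-t(B+|\zeta|^2A))$, from which we read off
\begin{align}\label{eq:K}
  K_t*K_s=K_{t+s},\qquad \int_{\R^d}K_t(z)\,dz=e^{-tB},\qquad \partial_tK_t=A\triangle K_t-BK_t.
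\end{align}

For $j=0,1$ consider the measure $P_j$ on $]0,\infty[\times\R^d$ and the function $\Phi_j$ given by
\begin{align*}
  dP_j:=\pi^{-\frac d2}\left(\frac{|y_1|}{\sqrt{\tau}}\right)^{j}e^{-\tau-|y|^2}\,d\tau\,dy,\qquad
  \Phi_j(r):=\int e^{2r\sqrt{\tau}|y|}\,dP_j.
\end{align*}
Both $P_0$ and $P_1$ have total mass one, because $\int_0^{\infty}\tau^{-1/2}e^{-\tau}d\tau=\sqrt{\pi}$ and
$\int_{\R}|s|e^{-s^2}ds=1$.

\begin{lemma}[Exponential moments]\label{lem:moment}
  Fix $i\in\{1,\ldots,d\}$ and write $K^0_t:=K_t$, $K^1_t:=D_iK_t$. Let $\eta\geqslant0$ and $\lambda\in\C$ satisfy
  $c:=\Re\lambda+b_0>\mu\eta^2$, and put $r:=\eta\sqrt{\mu/c}<1$. Then, for $j=0,1$,
  \begin{align*}
    \int_0^{\infty}\!\!\int_{\R^d}e^{-t\Re\lambda+\eta|z|}\,|K^j_t(z)|\,dz\,dt\leqslant M_j\,c^{\frac j2-1}\,\Phi_j(r)
    \qquad\text{and}\qquad\Phi_j(r)\leqslant(1-r)^{-1-\frac d2}.
  \end{align*}
\end{lemma}

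\begin{proof}
  We have $K^1_t(z)=-z_i(2tA)^{-1}K_t(z)$ and $\Re\alpha_n^{-1}=\Re\alpha_n/|\alpha_n|^2\geqslant\mu^{-1}$. Estimating the
  entries of the diagonal matrix $Y^{-1}K^j_tY$ yields
  \begin{align}\label{eq:gauss}
    |K^j_t(z)|\leqslant\kappa\left(\frac{|z_i|}{2t\amin}\right)^{j}(4\pi t\amin)^{-\frac d2}
    \exp\left(-b_0t-\frac{|z|^2}{4\mu t}\right).
  \end{align}
  Substitute $z=2\sqrt{\mu t}\,y$ and $t=\tau/c$. Then $\eta|z|=2r\sqrt{\tau}|y|$, and the right-hand side of
  \eqref{eq:gauss} times $e^{-t\Re\lambda}\,dz\,dt$ becomes $M_jc^{j/2-1}dP_j$, with $y_i$ in place of $y_1$. This proves the
  first inequality.

  For the second, use $2\sqrt{\tau}|y|\leqslant\tau+|y|^2$ and change to the variables $(1-r)\tau$ and $\sqrt{1-r}\,y$.
  The quotient $|y_1|/\sqrt{\tau}$ is unchanged, so
  \begin{equation*}
    \Phi_j(r)\leqslant\pi^{-\frac d2}\int_0^{\infty}\!\!\int_{\R^d}\left(\frac{|y_1|}{\sqrt{\tau}}\right)^{j}
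    e^{-(1-r)(\tau+|y|^2)}\,dy\,d\tau=(1-r)^{-1-\frac d2}.\qedhere
  \end{equation*}
\end{proof}

\section{The Ornstein-Uhlenbeck semigroup in \texorpdfstring{$L^p_{\theta}$ and $\Cbt$}{weighted spaces}}\label{sec:semigroup}

In this section $1\leqslant p\leqslant\infty$ and $\theta$ is a radial weight of growth rate $\eta$. For $t\in\R$ and
$z\in\R^d$ let
\begin{align*}
  [U(t,z)v](x):=v\big(e^{tS}(x-z)\big),\qquad\text{so that}\qquad U(t,z)U(s,w)=U(t+s,z+e^{-tS}w).
\end{align*}
Conditions \eqref{W2} and \eqref{W3} give $\theta(x)\leqslant C_{\theta}e^{\eta|z|}\theta(e^{tS}(x-z))$. Since motions
preserve Lebesgue measure, we obtain
\begin{align}\label{eq:motion}
  \|U(t,z)v\|_{p,\theta}\leqslant C_{\theta}e^{\eta|z|}\|v\|_{p,\theta}.
\end{align}
The semigroup will act on
\begin{align*}
  X_{p,\theta}:=\{v\in E_{p,\theta}\mid U(t,z)v\to v\text{ in $E_{p,\theta}$ as }(t,z)\to(0,0)\}.
\end{align*}

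\begin{lemma}[Continuity of motions]\label{lem:X}
  The subspace $X_{p,\theta}$ is closed, and for $v\in X_{p,\theta}$ the map $(t,z)\mapsto U(t,z)v$ is continuous from
  $\R\times\R^d$ to $X_{p,\theta}$. Moreover, $X_{p,\theta}=L^p_{\theta}$ for $p<\infty$, and $X_{\infty,1}=\Crub$.
\end{lemma}

\begin{proof}
  Closedness follows from \eqref{eq:motion}. For $v\in X_{p,\theta}$, the identity
  $U(t,z)v=U(s,w)U(t-s,e^{sS}(z-w))v$ shows continuity at $(s,w)$. Consequently
  $U(t,z)U(s,w)v=U(t+s,z+e^{-tS}w)v\to U(s,w)v$ as $(t,z)\to(0,0)$, that is, $U(s,w)v\in X_{p,\theta}$.

  Compactly supported continuous functions belong to $X_{p,\theta}$ by uniform continuity. For $p<\infty$ they are dense in
  $L^p_{\theta}$, since $v\mapsto\theta v$ is an isometry onto $L^p$ which maps this class onto itself. Hence
  $X_{p,\theta}=L^p_{\theta}$. Finally, $U(t,z)=U(0,z)U(t,0)$ and \eqref{eq:motion} show that $v\in X_{p,\theta}$ if and
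  only if $U(0,z)v\to v$ and $U(t,0)v\to v$ separately. For $p=\infty$ and $\theta\equiv1$ this is the definition of $\Crub$.
\end{proof}

The Ornstein-Uhlenbeck semigroup is defined by $T(0)=I$ and $[T(t)v](x)=\int H(x,\xi,t)v(\xi)\,d\xi$ for $t>0$. As $K_t$ is
radial, the substitution $\xi=e^{tS}(x-z)$ gives
\begin{align}\label{eq:T}
  T(t)v=\int_{\R^d}K_t(z)\,U(t,z)v\,dz=K_t*\big(U(t,0)v\big).
\end{align}
Here and below the integrands are continuous with values in $X_{p,\theta}$ and have integrable norm. The integrals are
therefore Bochner integrals in $X_{p,\theta}$. They agree with the pointwise integrals (almost everywhere if $p<\infty$),
as one sees by pairing with test functions and using Fubini's theorem.

\begin{theorem}[Strongly continuous semigroup]\label{thm:semigroup}
  The operators $(T(t))_{t\geqslant0}$ form a $C_0$-semigroup on $X_{p,\theta}$.
\end{theorem}

\begin{proof}
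  Setting $z=\sqrt{t}\,y$ in \eqref{eq:T} we find
  \begin{align*}
    T(t)v=e^{(1-t)B}\int_{\R^d}K_1(y)\,U(t,\sqrt{t}\,y)v\,dy,
  \end{align*}
  and by \eqref{eq:K} this also holds for $t=0$. The integrand is continuous in $t\geqslant0$. For $t\leqslant t_0$ its norm
  is at most $C_{\theta}e^{\eta\sqrt{t_0}|y|}|K_1(y)|\|v\|_{p,\theta}$, which is integrable. So $T(t)$ is a bounded operator
  on $X_{p,\theta}$, and $t\mapsto T(t)v$ is continuous by dominated convergence. Convolution with the radial function $K_s$
  commutes with the rotation $U(t,0)$. Hence \eqref{eq:T} and \eqref{eq:K} give
  $T(t)T(s)v=K_t*K_s*(U(t+s,0)v)=T(t+s)v$.
\end{proof}

We denote the generator of this semigroup by $A_{p,\theta}$. The generator $A_{\mathrm{b}}$ on $\Crub$ from
\cite{Otten2015} is $A_{\infty,1}$.

\begin{remark}
  The last identity in \eqref{eq:K} and the chain rule give $\partial_tH=\L_{\infty}H$. Theorem \ref{thm:semigroup} on
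  $\Crub$ shows that $H(x,\cdot,t)\to\delta_xI_N$ in the sense of distributions as $t\downarrow0$. Thus $H$ is a heat kernel
  of $\L_{\infty}$, which is \cite[Theorem 3.1]{Otten2015}. By the end of the proof of Lemma \ref{lem:X},
  $X_{\infty,\theta}$ is the space $X_{\mathrm{b},\theta}$ of \cite[Remark 6.4]{Otten2015}.
\end{remark}

\section{Exponentially weighted resolvent estimates}\label{sec:resolvent}

We need one fact from semigroup theory, \cite[II.1.10 Theorem (i)]{EngelNagel2000}. If $G$ generates a $C_0$-semigroup
$(T(t))_{t\geqslant0}$ on a Banach space $X$ and $\int_0^{\infty}e^{-\lambda t}T(t)g\,dt$ exists for every $g\in X$, then
$\lambda$ is in the resolvent set of $G$ and the integral equals $(\lambda I-G)^{-1}g$.

\begin{theorem}[Resolvent estimates in $L^p_{\theta}$ and $\Cbt$]\label{thm:main}
  Assume \eqref{A1}--\eqref{A3} and let $1\leqslant p\leqslant\infty$. Let $\theta_1,\theta_2$ be radial weights of growth
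  rates $\eta_1,\eta_2$, and let $\lambda\in\C$ satisfy
  \begin{align*}
    c:=\Re\lambda+b_0>\mu\max\{\eta_1^2,\eta_2^2\}.
  \end{align*}
  Then for each $g\in X_{p,\theta_1}$ the equation $(\lambda I-A_{p,\theta_1})v=g$ has exactly one solution
  $v_{\star}\in\D(A_{p,\theta_1})$, and $D_iv_{\star}\in X_{p,\theta_1}$ for $i=1,\ldots,d$. If also $g\in E_{p,\theta_2}$,
  then $v_{\star},D_iv_{\star}\in E_{p,\theta_2}$ and
  \begin{align}\label{eq:main}
    \|v_{\star}\|_{p,\theta_2}\leqslant\frac{C_{\theta_2}M_0\Phi_0(r)}{c}\|g\|_{p,\theta_2},\qquad
    \|D_iv_{\star}\|_{p,\theta_2}\leqslant\frac{C_{\theta_2}M_1\Phi_1(r)}{\sqrt{c}}\|g\|_{p,\theta_2},
  \end{align}
  where $r:=\eta_2\sqrt{\mu/c}<1$ and $\Phi_j(r)\leqslant(1-r)^{-1-\frac d2}$.
\end{theorem}

\begin{proof}
  1. Fix $i$. By \eqref{eq:motion} and Lemma \ref{lem:moment} with $\eta=\eta_1$, the integrals
  \begin{align}\label{eq:w}
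    w_j:=\int_0^{\infty}\!\!\int_{\R^d}e^{-\lambda t}K^j_t(z)\,U(t,z)g\,dz\,dt,\qquad j=0,1,
  \end{align}
  converge absolutely in $X_{p,\theta_1}$ for every $g\in X_{p,\theta_1}$. By \eqref{eq:T} we have
  $w_0=\int_0^{\infty}e^{-\lambda t}T(t)g\,dt$. Hence $v_{\star}=w_0$ is the unique solution.

  \noindent
  2. Let $\varphi\in C_{\mathrm{c}}^{\infty}(\R^d,\R)$ and $g_t:=U(t,0)g$. Fubini's theorem and integration by parts give
  \begin{align*}
    \int_{\R^d} w_0\,D_i\varphi\,dx
    &=\int_0^{\infty}e^{-\lambda t}\int_{\R^d}(K_t*g_t)\,D_i\varphi\,dx\,dt\\
    &=-\int_0^{\infty}e^{-\lambda t}\int_{\R^d}(K^1_t*g_t)\,\varphi\,dx\,dt=-\int_{\R^d} w_1\,\varphi\,dx.
  \end{align*}
  Thus $D_iv_{\star}=w_1\in X_{p,\theta_1}$. For $p=\infty$ these derivatives are continuous, so they are classical ones.

  \noindent
  3. Now let $g\in E_{p,\theta_2}$. Apply Minkowski's integral inequality to the pointwise form of \eqref{eq:w}, and use
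  \eqref{eq:motion} for $\theta_2$:
  \begin{align*}
    \|w_j\|_{p,\theta_2}\leqslant C_{\theta_2}\|g\|_{p,\theta_2}
    \int_0^{\infty}\!\!\int_{\R^d}e^{-t\Re\lambda+\eta_2|z|}\,|K^j_t(z)|\,dz\,dt.
  \end{align*}
  Lemma \ref{lem:moment} with $\eta=\eta_2$ yields \eqref{eq:main}.
\end{proof}

\begin{remark}
  Let $N=1$, $A=1$, $B=0$ and $\lambda>0$, so that $\mu=M_0=1$, $c=\lambda$ and \eqref{eq:gauss} is an equality.

  \noindent
  \enum{1} The function $\Phi_0$ is optimal for $p=\infty$. For $\theta_1=\theta_2=e^{-\eta|\cdot|}$ and
  $g=e^{\eta|\cdot|}$, formula \eqref{eq:w} gives $v_{\star}(0)=\Phi_0(r)/\lambda$.

  \noindent
  \enum{2} The threshold $\eta_2=\sqrt{\lambda}$ is optimal for every $p$. If $g\geqslant0$ is radial, continuous, compactly
  supported and nonzero, then $v_{\star}=g*\int_0^{\infty}e^{-\lambda t}K_t\,dt$. The times $t$ within distance $1$ of
  $|x|/(2\sqrt{\lambda})$ already give $v_{\star}(x)\geqslant C|x|^{-d/2}e^{-\sqrt{\lambda}|x|}$ for large $|x|$. So
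  $e^{\eta|\cdot|}v_{\star}\notin L^p$ when $\eta>\sqrt{\lambda}$.
\end{remark}

\section{The estimates with their original constants}\label{sec:constants}

It remains to compare \eqref{eq:main} with the statements in \cite{Otten2015}. Let $0<\vartheta<1$,
$q:=\frac{\vartheta}{1-\vartheta}$ and $\gamma_d:=\Gamma(\frac{d+1}{2})/\Gamma(\frac d2)$. For $1\leqslant p<\infty$ the
constants of \cite[Lemma 4.7]{Otten2015} are
\begin{align}\label{eq:C78}
  C_7=C_{\theta}M_0\,\Psi_0^{1/p},\qquad C_8=C_{\theta}M_1\sqrt{\pi}\,\Psi_1^{1/p},
\end{align}
where
\begin{align*}
  \Psi_0&:=(1-\vartheta)^{-1}\Big[{}_2F_1\big(-\tfrac{d-1}{2},1;\tfrac12;-q\big)
     +\sqrt{\pi}\,\gamma_d\sqrt{q}\;{}_2F_1\big(-\tfrac{d-2}{2},\tfrac32;\tfrac32;-q\big)\Big],\\
  \Psi_1&:=(1-\vartheta)^{-\frac12}\Big[\gamma_d\,{}_2F_1\big(-\tfrac d2,\tfrac12;\tfrac12;-q\big)
     +\tfrac{d}{\sqrt{\pi}}\sqrt{q}\;{}_2F_1\big(-\tfrac{d-1}{2},1;\tfrac32;-q\big)\Big].
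\end{align*}

\begin{lemma}[Comparison of constants]\label{lem:constants}
  We have $\Psi_0=\Phi_0(\sqrt{\vartheta})$ and $\Psi_1=\gamma_d\Phi_1(\sqrt{\vartheta})$. For
  $0\leqslant r\leqslant\sqrt{\vartheta}/p$ it follows that $C_{\theta}M_0\Phi_0(r)\leqslant C_7$ and
  $C_{\theta}M_1\Phi_1(r)\leqslant C_8$.
\end{lemma}

\begin{proof}
  Under $P_j$ the variables $\tau$ and $|y|^2$ are independent and Gamma distributed, with parameters $a=1-\frac j2$ and
  $b=\frac{d+j}{2}$. Expand the exponential and separate even and odd powers, using $(2m)!=4^mm!(\frac12)_m$ and
  $(2m+1)!=4^mm!(\frac32)_m$:
  \begin{align*}
    \Phi_j(\sqrt{\vartheta})
    &=\sum_{n=0}^{\infty}\frac{(2\sqrt{\vartheta})^n}{n!}\,\frac{\Gamma(a+\frac n2)\Gamma(b+\frac n2)}{\Gamma(a)\Gamma(b)}\\
    &={}_2F_1\big(a,b;\tfrac12;\vartheta\big)+2\sqrt{\vartheta}\,\frac{\Gamma(a+\frac12)\Gamma(b+\frac12)}{\Gamma(a)\Gamma(b)}\,
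      {}_2F_1\big(a+\tfrac12,b+\tfrac12;\tfrac32;\vartheta\big).
  \end{align*}
  Pfaff's formula ${}_2F_1(a,b;\nu;\vartheta)=(1-\vartheta)^{-a}\,{}_2F_1(\nu-b,a;\nu;-q)$, see \cite[15.8.1]{NIST2010},
  turns this into
  \begin{align*}
    (1-\vartheta)^{-a}\Big[{}_2F_1\big(\tfrac12-b,a;\tfrac12;-q\big)
    +2\,\frac{\Gamma(a+\frac12)\Gamma(b+\frac12)}{\Gamma(a)\Gamma(b)}\sqrt{q}\;
    {}_2F_1\big(1-b,a+\tfrac12;\tfrac32;-q\big)\Big],
  \end{align*}
  which is $\Psi_0$ for $j=0$ and $\Psi_1/\gamma_d$ for $j=1$.

  Since $P_j$ is a probability measure, Jensen's inequality gives
  $\Phi_j(r)\leqslant\Phi_j(\sqrt{\vartheta}/p)\leqslant\Phi_j(\sqrt{\vartheta})^{1/p}$. Finally,
  $\gamma_d=\int|y|\,dP_0\geqslant\int|y_1|\,dP_0=\pi^{-1/2}$, and therefore $\sqrt{\pi}\,\gamma_d^{1/p}\geqslant1$.
\end{proof}

\begin{theorem}[{Otten, \cite[Theorems 5.7 and 6.6]{Otten2015}}]\label{thm:Otten}
  Assume \eqref{A1}--\eqref{A3} and let $0<\vartheta<1$.

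  \noindent
  \enum{1} Let $1\leqslant p<\infty$ and $\varepsilon>0$, and let $\theta_1,\theta_2$ be radial weights of growth rates
  $\eta_1,\eta_2$. Suppose that
  \begin{align*}
    \Re\lambda>\omega:=-b_0+(1+\varepsilon)\frac{\amax^2\eta_1^2p}{a_0},\qquad
    \eta_2^2\leqslant\vartheta\,\frac{a_0(\Re\lambda-\omega)}{\amax^2p^2}.
  \end{align*}
  For $g\in L^p_{\theta_1}$ the equation $(\lambda I-A_{p,\theta_1})v=g$ has a unique solution
  $v_{\star}\in\D(A_{p,\theta_1})$. If also $g\in L^p_{\theta_2}$, then $v_{\star}\in W^{1,p}_{\theta_2}$ and
  \begin{align}\label{eq:Otten}
    \|v_{\star}\|\leqslant\frac{C_7}{\Re\lambda-\omega}\|g\|,\qquad
    \|D_iv_{\star}\|\leqslant\frac{C_8}{(\Re\lambda-\omega)^{\frac12}}\|g\|,\quad i=1,\ldots,d,
  \end{align}
  in the norm of $L^p_{\theta_2}$, with the constants \eqref{eq:C78} for $C_{\theta}=C_{\theta_2}$.

  \noindent
  \enum{2} Let $\Re\lambda>\omega:=-b_0$, and let $\theta$ be a radial weight of growth rate $\eta$ with
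  $\eta^2\leqslant\vartheta a_0(\Re\lambda-\omega)/\amax^2$. For $g\in\Crub$ the equation $(\lambda I-A_{\mathrm{b}})v=g$
  has a unique solution $v_{\star}\in\D(A_{\mathrm{b}})$, and $v_{\star}\in\Crub\cap\Cub^1$. If also $g\in\Cbt$, then
  $v_{\star}\in\Cbt^1$, and \eqref{eq:Otten} holds in the norm of $\Cbt$, with the constants \eqref{eq:C78} for $p=1$.
  Equivalently, $|v_{\star}(x)|$ and $|D_iv_{\star}(x)|$ are bounded for every $x$ by the right-hand sides of
  \eqref{eq:Otten} divided by $\theta(x)$.
\end{theorem}

\begin{proof}
  \enum{1}: The hypotheses give $c>\mu\eta_1^2$ and $c\geqslant\Re\lambda-\omega>0$, hence
  $r^2=\mu\eta_2^2/c\leqslant\vartheta/p^2$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:constants}.

  \noindent
  \enum{2}: Here $c=\Re\lambda-\omega$ and $r^2\leqslant\vartheta$. Apply Theorem \ref{thm:main} with $p=\infty$,
  $\theta_1\equiv1$, $\theta_2=\theta$, and Lemma \ref{lem:constants} with $p=1$. Note that $v_{\star}$ and $D_iv_{\star}$
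  lie in $X_{\infty,1}=\Crub\subseteq\Cub$.
\end{proof}

\begin{remark}
  \enum{1} In \cite{Otten2015}, part (1) is stated under the additional hypotheses $\theta_1\leqslant C\theta_2$ and
  $\sup_x|\theta_1(x+z)/\theta_1(x)-1|\to0$ as $z\to0$, the latter being (W4). Part (2) is stated for $\inf\theta>0$.
  None of these was used above.

  \noindent
  \enum{2} Combined with \cite[Lemma 4.3]{Otten2015}, the H\"older step in the original proof of the gradient estimate
  produces a factor $\gamma_d^{1-1/p}$. This factor exceeds $1$ for $d\geqslant3$ and $p>1$, but it does not appear in
  $C_8$. We keep $|z_i|$ in \eqref{eq:gauss} instead of bounding it by $|z|$, and Theorem \ref{thm:Otten} shows that $C_8$
  is valid as printed.
\end{remark}

\end{document}
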